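\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathsf E}
\newcommand{\F}{\mathsf F}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\step}[1]{\par\smallskip\emph{#1}}

\title[Prescribed lozenges and the one-third phenomenon]{Tilings of a hexagon with prescribed lozenges, and the uniqueness of the one-third phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ciucu and Krattenthaler expressed the proportion of lozenge tilings of a symmetric hexagon that contain the central lozenge as a single sum. Sch\"onfelder recently proved that, for any one lozenge near the center of an almost regular hexagon, the proportion is $1/3$ plus a hypergeometric term. We extend both results to arbitrary finite sets of lozenges, and we prove a converse. Let the sides of a hexagon and the position of a lozenge grow linearly, the rescaled position tending to an interior point. Then the proportion is a nested sum of hypergeometric terms in exactly six families of cases, and it has a closed form only at the center of the regular hexagon. In particular, if it is constant, it equals $1/3$.
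\end{abstract}

\maketitle

\section{Introduction}

For positive integers $a_1,a_2,a_3$, write $H(a_1,a_2,a_3)$ for the equiangular hexagon with consecutive sides $a_1,a_2,a_3,a_1,a_2,a_3$. A \emph{lozenge} is the union of two adjacent unit triangles. Lozenge tilings of the hexagon correspond to plane partitions in a box \cite{DT}, so by MacMahon's theorem \cite{Mac} there are
\begin{equation}
\prod_{i=1}^{a_1}\prod_{j=1}^{a_2}\prod_{k=1}^{a_3}\frac{i+j+k-1}{i+j+k-2}
\end{equation}
of them. Counting the tilings that contain prescribed lozenges thus amounts to finding the \emph{probability} of these lozenges in a uniformly random tiling.

Ciucu and Krattenthaler \cite{CK}, and independently Helfgott and Gessel \cite{HG}, wrote the probability of the central lozenge as a single sum when $a_1=a_2$. They deduced Propp's conjecture that it is $1/3$ in $H(2n-1,2n-1,2n)$. Single sums were then found for lozenges on the symmetry axis by Fulmek and Krattenthaler \cite{FK}, and for the central lozenge of any hexagon by Fischer \cite{Fi}. For general positions there are multiple sums and double integrals \cite{Fi,Gi,Jo,Pe}. Krattenthaler \cite{Kr} conjectured that, when the sides are $2n+O(1)$, a lozenge at a fixed position relative to the center has probability $\frac13+f(n)\binom{2n}{n}^3/\binom{6n}{3n}$ with $f$ rational. This \emph{one-third phenomenon} was proved by Sch\"onfelder \cite{Sch}, using computer algebra.

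We address two questions left by these results. What happens for several lozenges? For which other shapes and positions do such formulas exist?

Put $s=a_1+a_2+a_3$ and $d_i=s-a_i$, and realize the hexagon as
\[
\{t\in\R^3:\ t_1+t_2+t_3=s,\ 0\le t_i\le d_i\}.
\]
Label each unit triangle by the coordinatewise minimum of its vertices. The labels are the integer vectors with $i$-th coordinate in $[0,d_i-1]$ and with coordinate sum $s-1$ (\emph{white} triangles $w$) or $s-2$ (\emph{black} triangles $b$). If $\delta_1,\delta_2,\delta_3$ are the unit vectors, a lozenge of \emph{type} $i$ is a pair $(w-\delta_i,w)$. We write $(a)_k=a(a+1)\cdots(a+k-1)$, and $1/m!=0$ for $m<0$.

Our first formula holds for all shapes and positions.

\begin{theorem}\label{T1}
The probability of the distinct lozenges $(b^1,w^1),\dots,(b^k,w^k)$ is the determinant $\det\bigl(G(b^i,w^j)\bigr)_{1\le i,j\le k}$, where
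\begin{equation}\label{G}
G(b,w)=\int_0^1\prod_{i=1}^3\Biggl(\sum_{h}\binom{w_i}{h}(d_i-w_i)_h\frac{(-u)^{h+b_i-w_i}}{(h+b_i-w_i)!}\Biggr)du.
\end{equation}
\end{theorem}

Near the center, everything reduces to one product and one sum. Let $A(k)=4^{-k}\binom{2k}{k}$ and
\begin{equation}\label{TQ}
T(\alpha,\beta,\gamma)=\frac{A(\alpha)A(\beta)A(\gamma)}{A(\alpha+\beta+\gamma)},\qquad
Q(\alpha,\beta,\gamma)=\sum_{k=0}^{\alpha-1}\frac{\beta(2\gamma+1)\,T(k,\beta,\gamma)}{(k+\gamma+1)(2k+2\beta+2\gamma+1)}.
\end{equation}
As we shall see, $Q(\alpha,\beta,\gamma)$ is the probability of the central lozenge of $H(2\alpha,2\beta,2\gamma+1)$, so it is a form of the sums in \cite{CK,Fi}.

Fix integers $c_1,c_2,c_3$ and $k$ distinct pairs $(w-\delta_i,w)$, where $w\in\Z^3$ has coordinate sum $c_1+c_2+c_3-1$. For large $\alpha,\beta,\gamma$, their translates by $(\beta+\gamma,\alpha+\gamma,\alpha+\beta)$ are lozenges of $H(2\alpha+c_1,2\beta+c_2,2\gamma+c_3)$ in fixed positions relative to the center. We call this a \emph{central pattern}.

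\begin{theorem}\label{T2}
For all sufficiently large $\alpha,\beta,\gamma$, the probability of a central pattern of $k$ lozenges is a polynomial of degree at most $k$ in $Q(\alpha,\beta,\gamma)$, $Q(\beta,\gamma,\alpha)$ and $T(\alpha,\beta,\gamma)$, with coefficients in $\Q(\alpha,\beta,\gamma)$. The monomials not involving $T$ have integer coefficients. For one lozenge of type $3$ the probability is $Q(\alpha,\beta,\gamma)+fT(\alpha,\beta,\gamma)$ with $f\in\Q(\alpha,\beta,\gamma)$.
\end{theorem}

\begin{corollary}\label{C3}
For $\alpha=\beta=\gamma=n$ large, the probability of a central pattern of $k$ lozenges is
\[
f_0+\sum_{j=1}^kf_j(n)\Biggl(\binom{2n}{n}^3\bigg/\binom{6n}{3n}\Biggr)^{j},
\]
where $f_0\in3^{-k}\Z$ and $f_1,\dots,f_k\in\Q(n)$. If $k=1$, then $f_0=1/3$.
\end{corollary}

The case $k=1$ of the corollary is the theorem of \cite{Sch}. Our proof uses no computer.

We turn to the second question. Sequences that agree for large $n$ are identified. A \emph{hypergeometric term} is a nonzero sequence with $h_{n+1}/h_n\in\C(n)$, and a \emph{closed form} is a finite sum of such terms \cite{PWZ}. A sequence is \emph{d'Alembertian} if it is annihilated by a product of operators $h_n\mapsto h_{n+1}-r(n)h_n$ with $r\in\C(n)$. This class contains all finite sums of nested indefinite sums of hypergeometric terms \cite{AP}.

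A \emph{linear family} consists of hexagons $H(a_1,a_2,a_3)$ and lozenges $(w-\delta_3,w)$, where the $a_i$ and $w_i$ are linear polynomials in $n$ with integer coefficients. The other types of lozenges are obtained by rotation. Denote the coefficient of $n$ by a bar. We require that all entries of
\begin{equation}\label{slope}
\begin{pmatrix}
\bar a_1&\bar w_1&\bar d_1-\bar w_1\\
\bar a_2&\bar w_2&\bar d_2-\bar w_2\\
\bar a_3&\bar w_3&\bar d_3-\bar w_3
\end{pmatrix}
\end{equation}
be positive. This says that, after rescaling, the lozenge tends to an interior point $\bar w$ of a nondegenerate hexagon. The point may lie inside, on, or outside the arctic ellipse. The following is our main result.

\begin{theorem}\label{T4}
Let $P_n$ be the probability of the $n$-th lozenge of a linear family.

{\rm(a)} The sequence $P_n$ is d'Alembertian along some arithmetic progression if and only if two rows or two columns of \eqref{slope} are equal. In that case each of $P_{2n+2}-P_{2n}$ and $P_{2n+3}-P_{2n+1}$ is a hypergeometric term or zero, so that a single sum suffices.

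{\rm(b)} The sequence $P_n$ has a closed form along some arithmetic progression if and only if all entries of \eqref{slope} are equal, that is, the limiting hexagon is regular and $\bar w$ is its center.
\end{theorem}

\begin{corollary}\label{C5}
If the probability is constant along a linear family, then it equals $1/3$, the limiting hexagon is regular, and $\bar w$ is its center.
\end{corollary}

Among the six cases in (a), equal rows describe the symmetry axes of \cite{FK}, and equality of the last two columns describes the center. The remaining cases, $\bar w=\bar a$ and $\bar w=\bar d-\bar a$, appear to be new. They give two further points with single sums in every nonregular hexagon whose sides satisfy the strict triangle inequalities. An example is given at the end of Section~2.

\begin{remark}
Part (a) concerns indefinite sums. It does not exclude definite sums whose summand also depends on $n$. We do not treat limit points on the boundary, and we do not list the bounded offsets for which the constant $1/3$ actually occurs.
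\end{remark}

In Section~2 we derive the theorems and corollaries from a series of lemmas, which are proved afterwards. Section~3 expresses the probabilities through Clebsch--Gordan coefficients. Section~4 shows that changing the parameters is governed by a difference system of rank two. Section~5 determines the directions in which this system is reducible, and then the directions in which the remaining sum can be evaluated.

\section{Outline of proofs}

For $\xi=(x_1,x_2,x_3;y_1,y_2,y_3)$ put $R_{ij}=x_i+y_j$ and $J=\sum_i(x_i+y_i)$. Call $\xi\in\Z^6$ \emph{admissible} if all $R_{ij}\ge0$. For a polynomial $\phi(z)$ define
\begin{equation}\label{Lam}
\Lambda_\xi(\phi)=\sum_{k\in\Z}\frac{(-1)^k\phi(k)}{\prod_{i=1}^3(x_i+k)!\,(y_i-k)!},\qquad
W(\xi)=\Lambda_\xi(1),\qquad N(\xi)=\frac{\prod_{i,j}R_{ij}!}{J!}.
\end{equation}
For inadmissible $\xi$ we have $\Lambda_\xi=0$, and we set $N(\xi)=0$. If $\min R_{ij}=0$, then $W(\xi)$ consists of one nonzero term.

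Let $e_1,e_2,e_3,f_1,f_2,f_3$ be the unit vectors of $\Z^6$, and let
\[
\ell=e_1+e_2-f_3,\qquad \epsilon=e_3-f_3,\qquad \tau=(1,1,1;-1,-1,-1).
\]
Our basic sums are
\begin{equation}
\sigma_h(\xi)=\frac{R_{11}+R_{22}+1}{J+1}N(\xi)W(\xi)W(\xi+h\epsilon),\qquad
S_h(\xi)=\sum_{k\ge1}\sigma_h(\xi-k\ell),\qquad S=S_0,
\end{equation}
where $\sigma_h=0$ at inadmissible points. Adding $\tau$ to $\xi$ changes only the sign of $W$. Hence $S$ is invariant under translation by $\tau$, and under each of the exchanges $x_1\leftrightarrow x_2$, $y_1\leftrightarrow y_2$ and $x\leftrightarrow y$. (The last one sends $\ell$ to $\ell-\tau$.) Let $S_{ij}(\xi)$ be the value of $S$ after the $x$'s and $y$'s have been permuted so that $x_i$ and $y_j$ come last. Then $S_{ij}(x;y)=S_{ji}(y;x)$.

To a white triangle $w$ of $H(a_1,a_2,a_3)$ we attach the admissible point $\xi$, unique modulo $\tau$, with
\begin{equation}\label{dict}
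(R_{ij})=\begin{pmatrix}
a_1&w_3&d_2-1-w_2\\
d_3-w_3&a_2&w_1\\
w_2&d_1-1-w_1&a_3-1
\end{pmatrix}.
\end{equation}
By Lemma~\ref{L7}, \emph{the lozenge $(w-\delta_3,w)$ has probability $S(\xi)$}. Apart from the terms $-1$, formula \eqref{dict} is invariant under cyclic permutation of the indices. So the lozenge $(w-\delta_i,w)$ has probability $S_{ii}(\xi+r_i)$ for a fixed $r_i\in\Z^6$.

Let $\mathcal O$ be the ring of rational functions of $\xi$ over $\Q$ whose denominators are products of forms $R_{ij}+k$ and $J+k$, $k\in\Z$. Identify functions on $\Z^6$ that agree when all $R_{ij}$ are large. Let $\M$ be the $\mathcal O$-module spanned by
\[
N(\xi)\Lambda_\xi(1)^2,\qquad N(\xi)\Lambda_\xi(1)\Lambda_\xi(z),\qquad N(\xi)\Lambda_\xi(z)^2.
\]
It is stable under permutations of the $x$'s and of the $y$'s, and under $x\leftrightarrow y$. Lemmas~\ref{L9} and~\ref{L10} show that it is stable under translations, and that
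\begin{equation}\label{modM}
S(\xi+r)-S(\xi)\in\M\quad(r\in\Z^6),\qquad S_h\in\M\quad(h\ne0).
\end{equation}
The probabilities of the three lozenges covering a triangle add up to $1$. Therefore $S_{11}+S_{22}+S_{33}-1\in\M$. Permuting the $y$'s, we obtain
\begin{equation}\label{three}
S_{1\pi(1)}+S_{2\pi(2)}+S_{3\pi(3)}-1\in\M\qquad\text{for every permutation }\pi.
\end{equation}
Finally, Lemma~\ref{L11} shows that at the \emph{diagonal} points $\xi=(\alpha,\beta,\gamma;\alpha,\beta,\gamma)$,
\begin{equation}\label{diag}
\Lambda_\xi(z)=0,\qquad N(\xi)W(\xi)^2=T(\alpha,\beta,\gamma),\qquad S(\xi)=Q(\alpha,\beta,\gamma).
\end{equation}
On the diagonal, every element of $\M$ is thus a rational function times $T$.

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $K$ be the adjacency matrix with rows indexed by white triangles and columns by black ones. By Kenyon's theorem \cite{Ke}, the probability is $\det(K^{-1}(b^i,w^j))$. Lemma~\ref{L6} states that $K^{-1}=G$.
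\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Consider an entry $K^{-1}(b,w)$ of this determinant. Comparing coordinate sums, we find an $i$ with $b_i<w_i$. The point attached to $w$ is a fixed translate of $\xi=(\alpha,\beta,\gamma;\alpha,\beta,\gamma)$. By Lemma~\ref{L7}, rotated if necessary, and by \eqref{modM}, the entry is an integer multiple of $S_{ii}(\xi)$ plus an element of $\M$. The multiple is $1$ if $b=w-\delta_i$. We have $S_{33}(\xi)=Q(\alpha,\beta,\gamma)$ and $S_{11}(\xi)=Q(\beta,\gamma,\alpha)$, and \eqref{three} eliminates $S_{22}$. Now expand the determinant.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C3}]
By \eqref{three} and \eqref{diag}, $3Q(n,n,n)-1$ is a rational function times $T(n,n,n)=\binom{2n}{n}^3/\binom{6n}{3n}$. Substitute this into Theorem~\ref{T2}.
\end{proof}

Call a sequence \emph{triangular} if it belongs to a member of a finite chain $0=F_0\subseteq F_1\subseteq\cdots$ of $\C(n)$-spaces of sequences, each stable under $n\mapsto n+1$, with $\dim F_{i+1}/F_i\le1$. Closed forms are triangular. So are d'Alembertian sequences, as one sees by applying the first-order factors one at a time. Being triangular and having a closed form are both inherited by arithmetic progressions.

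\begin{proof}[Proof of Theorem~\ref{T4}]
By \eqref{dict}, $P_n=S(\xi_0+n\rho)$ with $\xi_0,\rho\in\Z^6$. In terms of $\rho=(x;y)$, the columns of \eqref{slope} are $(R_{11},R_{22},R_{33})$, $(R_{23},R_{31},R_{12})$ and $(R_{32},R_{13},R_{21})$. Call $\rho$ \emph{special} if $y_{\pi(i)}-x_i$ is independent of $i$ for some permutation $\pi$. The three even permutations correspond to the three pairs of equal columns, and the odd ones to the pairs of equal rows.

Passing to a progression with even difference, and adding a multiple of $\tau$ to $\rho$, we may assume that $\rho$ has positive coordinates. In the special case we may also assume that $y$ is a permutation of $x$. If $\rho$ is not special, then $P_n$ is not triangular, by Lemma~\ref{L13}. Hence it is neither d'Alembertian nor a closed form, along any progression.

Let $\rho$ be special. After permuting the $y$'s we have $P_n=S_{3j}(\xi_0'+n\rho')$ with $\rho'$ diagonal. Put $T_n=T(nx_1,nx_2,nx_3)$. By \eqref{modM} and \eqref{diag}, both $P_{n+1}-P_n$ and $P_n-S_{3j}(n\rho')$ lie in $\Q(n)T_n$. This completes (a).

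On the diagonal $S_{3j}=S_{j3}$. If $\{i,j\}=\{1,2\}$, then \eqref{three} shows that $2S_{3j}(n\rho')+S_{ii}(n\rho')-1$ lies in $\Q(n)T_n$. So, for some ordering $\alpha,\beta,\gamma$ of $x_1,x_2,x_3$, the sequence $P_n$ is congruent modulo $\Q(n)T_n$ to
\[
Q(\alpha n,\beta n,\gamma n)\qquad\text{or}\qquad\tfrac12\bigl(1-Q(\alpha n,\beta n,\gamma n)\bigr).
\]
By Lemma~\ref{L14}, a closed form forces $\alpha=\beta=\gamma$. The converse is Corollary~\ref{C3}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C5}]
A constant is a closed form, so all entries of \eqref{slope} are equal. Lemma~\ref{L8} then gives $P_n\to1/3$.
\end{proof}

\begin{remark}
The exchange $y_1\leftrightarrow y_2$ is one of Regge's symmetries \cite{Re}; for tilings compare \cite{BG}. It says that the probability of $(w-\delta_3,w)$ is unchanged by
\[
(a_1,a_2,a_3;\,w_1,w_2,w_3)\longmapsto(w_3,d_3-w_3,a_3;\,w_1,d_1-1-w_1,a_1).
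\]
This takes the central lozenge of $H(2\alpha,2\beta,2\gamma+1)$ to a lozenge on the axis of $H(\alpha+\beta,\alpha+\beta,2\gamma+1)$. By reflection, the other two lozenges at the same white triangle have equal probabilities. Rotate the one of type $1$ and apply the exchange again. We find that in $H(\beta+\gamma,\alpha+\gamma+1,\alpha+\beta)$ the lozenge of type $3$ with $w=(\beta+\gamma,\alpha+\gamma,\alpha+\beta)$ has probability exactly $\frac12(1-Q(\alpha,\beta,\gamma))$.
\end{remark}

\section{Reduction to Clebsch--Gordan coefficients}

We start from Kuperberg's observation \cite{Ku} that $K$ is a raising operator of $\mathfrak{sl}_2$. The space $\mathcal U_i=\R[Z_i]/(Z_i^{d_i})$ is an irreducible representation, with
\[
\E Z_i^k=Z_i^{k+1},\qquad \F Z_i^k=k(d_i-k)Z_i^{k-1},
\]
in which $Z_i^k$ has weight $2k-d_i+1$. The operators $\E$ and $\F$ are adjoint if the monomials are orthogonal and $\|Z_i^k\|^2=k!/(d_i-1-k)!$. In $\mathcal U_1\otimes\mathcal U_2\otimes\mathcal U_3$, the monomials $Z^b$ and $Z^w$ are bases of the spaces of weight $-1$ and $1$, respectively. The matrix of $\E=Z_1+Z_2+Z_3$ between these spaces is $K$.

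\begin{lemma}\label{L6}
We have $K^{-1}(b,w)=G(b,w)$.
\end{lemma}

\begin{proof}
The operator $e^{-u\E}e^{\F}$ acts factor by factor, so the integrand in \eqref{G} is the coefficient of $Z^b$ in $e^{-u\E}e^{\F}Z^w$. Therefore $G$ is the matrix of $\sum_{k\ge1}(-1)^{k-1}\E^{k-1}\F^k/k!^2$. On the vector of weight $1$ in an irreducible component of dimension $2r$, the operator $\E^k\F^k$ acts as $\prod_{i=0}^{k-1}(r^2-i^2)$. Hence $KG$ acts there as
\[
1-\sum_{k\ge0}\frac{(r)_k(-r)_k}{k!^2}=1-\frac{(1-r)_r}{r!}=1,
\]
by the Chu--Vandermonde summation.
\end{proof}

The next formula is a version of Johansson's Hahn kernel \cite{Jo,Jo2}.

\begin{lemma}\label{L7}
Let $\xi$ be attached to $w$ by \eqref{dict}, and suppose that $r=w_3-b_3-1\ge0$. Then
\begin{equation}\label{kernel}
K^{-1}(b,w)=\sum_h(-1)^{r+h}\binom{r}{b_1-w_1+h}\frac{(R_{32}+h)!\,(R_{13}-h)!}{R_{32}!\,R_{13}!}\,S_h(\xi),
\end{equation}
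the sum being over those $h$ for which $\xi+h\epsilon$ is admissible. In particular, $K^{-1}(w-\delta_3,w)=S(\xi)$.
\end{lemma}

\begin{proof}
Let $\E'=Z_1+Z_2$. The components of $\mathcal U_1\otimes\mathcal U_2$ have dimensions $2l+1$ with $l\equiv d_3/2\pmod 1$. Let $\Pi$ be the projection onto those with $l<d_3/2$. The monomial $Z_1^{w_1}Z_2^{w_2}$ has weight $2m$, where $m=d_3/2-w_3$. Let $v$ be its projection to the $l$-th component.

If $l<d_3/2$, then $\E'^{w_3}v=0$, so
\[
K^{-1}(vZ_3^{w_3})=\sum_{k=0}^{w_3-1}(-\E')^kv\,Z_3^{w_3-1-k}.
\]
If $l\ge d_3/2$, then $v=\E'^{d_3-w_3}v'$ for some weight vector $v'$, so
\[
K^{-1}(vZ_3^{w_3})=\sum_{k=0}^{d_3-w_3-1}(-1)^k\E'^{d_3-w_3-1-k}v'\,Z_3^{w_3+k}.
\]
The second expression does not involve $Z_3^{b_3}$. Thus $K^{-1}(b,w)$ is the coefficient of $Z_1^{b_1}Z_2^{b_2}$ in $(-\E')^r\Pi Z_1^{w_1}Z_2^{w_2}$.

Normalize $\xi$ by $x_3=0$, and put $\xi_l=\xi+(l-d_3/2)\ell$. In the usual notation $j_i=(d_i-1)/2$, $m_i=w_i-j_i$, we have
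\[
\xi_l=(l-j_1-m_2,\ l-j_2+m_1,\ 0;\ j_2+m_2,\ j_1-m_1,\ j_1+j_2-l).
\]
Racah's formula \cite{Ra} for the Clebsch--Gordan coefficients reads
\begin{equation}\label{racah}
\langle j_1m_1\,j_2m_2\mid l\,m\rangle=\Bigl(\frac{2l+1}{j_1+j_2+l+1}N(\xi_l)\Bigr)^{1/2}W(\xi_l).
\end{equation}
The monomial $Z_1^{w_1-h}Z_2^{w_2+h}$ corresponds to $\xi_l+h\epsilon-h\tau$. Its coefficient in $\Pi Z_1^{w_1}Z_2^{w_2}$ is the sum over $l<d_3/2$ of the products of the two coefficients \eqref{racah}, multiplied by $\|Z_1^{w_1}Z_2^{w_2}\|/\|Z_1^{w_1-h}Z_2^{w_2+h}\|$. This equals
\[
(-1)^h\frac{(R_{32}+h)!\,(R_{13}-h)!}{R_{32}!\,R_{13}!}\,S_h(\xi),
\]
and the binomial theorem gives \eqref{kernel}.
\end{proof}

By \eqref{racah}, the numbers $\sigma_0(\xi_l)$ form a probability distribution in $l$. In particular,
\begin{equation}\label{unit}
0\le\sigma_0\le1.
\end{equation}
The following limit is known (see \cite{BKMM}). We give a short proof which covers the endpoint cases needed later.

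\begin{lemma}\label{L8}
Let $\xi_0,\rho\in\Z^6$, with all $R_{ij}=R_{ij}(\rho)$ positive. Then $0<S(\xi_0+n\rho)<1$ for large $n$. Put $u_1=R_{23}R_{32}$, $u_2=R_{13}R_{31}$, $u_3=R_{12}R_{21}$. If
\[
u_3=u_1+u_2-2\sqrt{u_1u_2}\cos\theta\qquad\text{with }0\le\theta\le\pi,
\]
then $S(\xi_0+n\rho)\to\theta/\pi$.
\end{lemma}

\begin{proof}
The number $S$ is the probability that $l<d_3/2$. The smallest and the largest admissible $l$ lie on opposite sides of this threshold. Both have positive probability, because $W(\xi_l)$ is then a single term.

On the weight space of $Z_1^{w_1}Z_2^{w_2}$ in $\mathcal U_1\otimes\mathcal U_2$, the operator $\F\E$ has eigenvalues $(l-m)(l+m+1)$. In the basis of normalized monomials it is tridiagonal. At bounded distance from our monomial, its diagonal entries are asymptotic to $(u_1+u_2)n^2$, and its off-diagonal entries to $\sqrt{u_1u_2}\,n^2$. So the moments of $(l-m)(l+m+1)/n^2$ converge to those of $u_1+u_2-2\sqrt{u_1u_2}\cos\Theta$, with $\Theta$ uniform on $[0,\pi]$. This law is compactly supported and has no atoms, and the rescaled threshold tends to $u_3$.
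\end{proof}

\section{Contiguous relations}

The sums \eqref{Lam} are essentially ${}_3F_2(1)$-series. Their contiguous relations are classical; see \cite{EI} for a treatment by matrices. We derive them in the form we need. Put
\[
X_\xi(z)=\prod_{i=1}^3(x_i+z),\qquad Y_\xi(z)=\prod_{i=1}^3(y_i-z),\qquad q_\xi=X_\xi+Y_\xi=Jz^2+\cdots.
\]
Let $I_\xi$ be the space of all polynomials $X_\xi(z)\psi(z-1)+Y_\xi(z)\psi(z)$. The summands $t_k$ of $W(\xi)$ satisfy $X_\xi(k)t_k=-Y_\xi(k-1)t_{k-1}$. Hence $\Lambda_\xi$ vanishes on $I_\xi$, and in particular on $q_\xi$. For $e=e_i$ or $e=f_i$, let $\lambda_e(\xi)$ be $x_i+z$ or $y_i-z$, respectively. Then
\begin{equation}\label{mult}
\Lambda_{\xi-e}(\phi)=\Lambda_\xi(\lambda_e(\xi)\phi).
\end{equation}
Let $V$ be the space of polynomials of degree at most one. Define $D_e(\xi):V\to V$ to be multiplication by $\lambda_e(\xi+e)$, followed by reduction modulo $q_{\xi+e}$.

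\begin{lemma}\label{L9}
The maps $D_e$ extend to invertible matrices $D_r(\xi)$ over $\mathcal O$, $r\in\Z^6$, with $D_{r+r'}(\xi)=D_{r'}(\xi+r)D_r(\xi)$. If all $R_{ij}$ are large, or if $\xi$ and $r$ have nonnegative coordinates, then
\begin{equation}\label{trans}
\Lambda_\xi=\Lambda_{\xi+r}\circ D_r(\xi)\ \text{ on }V,\qquad \det D_r(\xi)=N(\xi+r)/N(\xi).
\end{equation}
Consequently $\M$ is stable under translations and contains all products $N(\xi)W(\xi+r)W(\xi+r')$.
\end{lemma}

\begin{proof}
The element of $I_\xi$ given by $\psi=z^m$ has leading term $(J-m)z^{m+2}$. For generic $\xi$ we may therefore identify $V$ with $\C[z]/I_\xi$. Multiplication by $\lambda_e(\xi)$ maps $I_{\xi-e}$ into $I_\xi$: replace $\psi$ by $(x_i+z)\psi$ if $e=e_i$, and by $(y_i-1-z)\psi$ if $e=f_i$. So the $D_e$ are induced by multiplications, and their product along a lattice path depends only on the endpoints.

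The determinant of $D_{e_i}(\xi-e_i)$ is $q_\xi(-x_i)/J=R_{i1}R_{i2}R_{i3}/J$. That of $D_{f_j}(\xi-f_j)$ is $q_\xi(y_j)/J=R_{1j}R_{2j}R_{3j}/J$. These are units of $\mathcal O$. Together with \eqref{mult}, this proves the lemma.
\end{proof}

\begin{lemma}\label{L10}
The relations \eqref{modM} hold.
\end{lemma}

\begin{proof}
We have the polynomial identities
\begin{align*}
q_\xi&=R_{11}R_{12}(y_3-z)-(R_{11}+R_{22})(x_1+z)(y_3-z)+R_{33}(x_1+z)(x_2+z),\\
q_\xi&=J(x_1+z)(x_2+z)-R_{13}(R_{11}+R_{22})(x_2+z)+R_{21}R_{22}(y_3-z).
\end{align*}
To check them, compare leading coefficients, values at $y_3$, and values at $-x_1$ or $-x_2$, respectively. Apply $\Lambda$ to the first at $\xi+e_1+f_3$ and to the second at $\xi+e_1+e_2$. With $\xi'=\xi+e_1$, this gives for all $\xi\in\Z^6$
\begin{align}
(R_{11}+R_{22}+1)W(\xi)&=(R_{11}+1)(R_{12}+1)W(\xi')+(R_{33}+1)W(\xi'-\ell),\label{c1}\\
(R_{13}+1)(R_{11}+R_{22}+2)W(\xi')&=(J+2)W(\xi)+(R_{21}+1)(R_{22}+1)W(\xi+\ell).\label{c2}
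\end{align}
For admissible $\xi$ put
\begin{align*}
E(\xi)&=\frac{R_{33}+1}{J+1}N(\xi)W(\xi)W(\xi'+h\epsilon-\ell),\\
F(\xi)&=\frac{(R_{11}+1)(R_{12}+1)}{J+1}N(\xi)W(\xi)W(\xi'+h\epsilon),
\end{align*}
and let both vanish otherwise. Suppose that the third row and column of $(R_{ij})$ are positive. Then \eqref{c1} at $\xi+h\epsilon$ and \eqref{c2} at $\xi$ give
\[
\sigma_h(\xi)=F(\xi)+E(\xi),\qquad \sigma_h(\xi')=F(\xi)+E(\xi+\ell).
\]
(If $\xi'$ is inadmissible, so is $\xi'+h\epsilon$, and all terms vanish.) Summing at the points $\xi-k\ell$, $k\ge1$, we obtain
\begin{equation}\label{tele}
S_h(\xi+e_1)-S_h(\xi)=E(\xi)\in\M.
\end{equation}

For $h=0$, the symmetries of $S$ give the same conclusion for $e_2,f_1,f_2$. Moreover $S(\xi+\ell)-S(\xi)=\sigma_0(\xi)$ and $S(\xi+\tau)=S(\xi)$. These six vectors generate $\Z^6$, which proves the first relation.

Now let $h\ne0$. The quotient $c(\xi)=N(\xi+h\epsilon)/N(\xi)$ is a unit of $\mathcal O$, invariant under translation by $\ell$. Hence $c(\xi)S_h(\xi)=S_{-h}(\xi+h\epsilon)$. Since $c(\xi+e_1)/c(\xi)=1-h/(R_{13}+1)$, relation \eqref{tele} for $-h$ shows that
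\[
\Bigl(1-\frac{h}{R_{13}+1}\Bigr)S_h(\xi+e_1)-S_h(\xi)\in\M.
\]
Subtracting this from \eqref{tele}, we find that $S_h\in\M$.
\end{proof}

We extend $A$, and hence $T$, meromorphically by $A(t)=\Gamma(t+\frac12)/(\sqrt\pi\,\Gamma(t+1))$. We also put $U=T/(2\alpha+2\beta+2\gamma+1)$.

\begin{lemma}\label{L11}
The evaluations \eqref{diag} hold. On the nonnegative octant, the increments of $Q$ at $(\alpha,\beta,\gamma)$ in the directions $(1,0,0)$, $(0,1,0)$ and $(1,1,-1)$ are, respectively,
\begin{equation}\label{incr}
U_1=\frac{\beta(2\gamma+1)}{\alpha+\gamma+1}U,\qquad U_2=\frac{\alpha(2\gamma+1)}{\beta+\gamma+1}U,\qquad U_3=(2\alpha+2\beta+1)U.
\end{equation}
\end{lemma}

\begin{proof}
The substitution $k\mapsto-k$ gives $\Lambda_\xi(z)=0$. Dixon's identity
\[
\sum_k(-1)^k\binom{\alpha+\beta}{\alpha+k}\binom{\beta+\gamma}{\beta+k}\binom{\gamma+\alpha}{\gamma+k}=\frac{(\alpha+\beta+\gamma)!}{\alpha!\,\beta!\,\gamma!}
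\]
gives $NW^2=T$. At $\xi-j\ell$ we have $y_i=x_i+j$ for all $i$. For odd $j$, the substitution $k\mapsto j-k$ shows that $W=0$. For even $j$, the point is diagonal modulo $\tau$. Hence
\begin{equation}\label{Sdiag}
S(\xi)=\sum_{k=1}^{\beta}U_3(\alpha-k,\beta-k,\gamma+k),
\end{equation}
where the terms with $k>\alpha$ vanish. This is symmetric in $\alpha,\beta$, and has increment $U_3$ in the third direction. Using $A(t+1)/A(t)=(2t+1)/(2t+2)$, one checks that
\[
U_3(\alpha+1,\beta,\gamma)-U_3(\alpha,\beta,\gamma)=U_1(\alpha+1,\beta+1,\gamma-1)-U_1(\alpha,\beta,\gamma).
\]
Since $U_1$ vanishes for $\beta=0$, the increment of \eqref{Sdiag} in $\alpha$ telescopes to $U_1$. As \eqref{Sdiag} vanishes for $\alpha=0$, it equals the sum $Q$ in \eqref{TQ}.
\end{proof}

\section{Reducibility and summability}

Fix $\rho=(x;y)\in\Z^6$ with positive coordinates. In this section, $R_{ij}$, $J$, $X$, $Y$ and $q$ without further indication refer to $\rho$. Put $C(n)=D_\rho(n\rho)$. In the basis $1,z$, its poles are among the zeros of $(nJ+1)_J$, and
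\begin{equation}\label{detC}
\det C(n)=\frac{\prod_{i,j}(nR_{ij}+1)_{R_{ij}}}{(nJ+1)_J}.
\end{equation}
So $C(n)$ is regular and invertible for all complex $n\notin[-1,0)$. Since $\Lambda_0(1)=1$, it follows that $\Lambda_{n\rho}$ is nonzero on $V$ for every integer $n\ge0$.

An \emph{invariant line} is a one-dimensional subspace $L(n)$ of $\C(n)\otimes V$ with $C(n)L(n)=L(n+1)$. The next lemma says that such a line exists only in the directions covered by Dixon's identity. Related questions for Gauss's function are studied in \cite{IK}.

\begin{lemma}\label{L12}
If there is an invariant line, then $\rho$ is special.
\end{lemma}

\begin{proof}
The proof has six steps. A duality produces a second invariant line (Step~1). One of the two is the kernel of $\Lambda_{n\rho}$ (Step~2). The two lines are distinct (Step~3), and in a suitable basis they are constant (Step~4). We then examine the ends of the sum \eqref{Lam} (Step~5) and a simple zero of \eqref{detC} (Step~6).

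\step{Step 1. Duality.} When $X_\xi$ and $Y_\xi$ are coprime, let $B_\xi(\phi,\psi)$ be the sum of the residues of $\phi\psi/(X_\xi Y_\xi)$ at the roots of $X_\xi$. If $\deg\psi\le2$, then $B_\xi(q_\xi,\psi)$ is the coefficient of $z^2$ in $\psi$. In particular it vanishes for $\psi\in V$.

Write $B=B_\rho$. Then $B(1,1)=\frac1{2\pi}\int_{\R}dt/(X(it)Y(it))$. By Fourier inversion, this is the value at $0$ of the convolution of the six functions $e^{-x_jt}1_{t>0}$ and $e^{y_jt}1_{t<0}$, so it is positive. Omitting one function shows that $B(x_i+z,1)$ and $B(y_j-z,1)$ are also positive. The rational number $\zeta_*=B(z,1)/B(1,1)$ therefore satisfies
\begin{equation}\label{between}
x_i+\zeta_*>0,\qquad y_j-\zeta_*>0\qquad\text{for all }i,j.
\end{equation}
Divide $X$ by $q$:
\begin{equation}\label{divide}
X=(z/J+c)\,q+X_0,\qquad X_0\in V.
\end{equation}
Then $B(X_0,1)=0$ and $B(X_0,z)=-1/J$. So $X_0$ is a nonzero multiple of $z-\zeta_*$, and $B$ is nondegenerate on $V$, with orthogonal basis $1,\ z-\zeta_*$.

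Let $\iota$ be the substitution $z\mapsto-z$. Cancelling a linear factor in the residues gives $B_{\xi+e}(D_e(\xi)\phi,\psi)=B_\xi(\phi,D_e(\xi-e)\psi)$ on $V$. By homogeneity, $D_e(\xi-e)=-\iota D_e(-\xi-e)\iota$. Iterating, we obtain
\[
B_{\xi+\rho}(D_\rho(\xi)\phi,\iota\psi)=(-1)^JB_\xi(\phi,\iota D_\rho(-\xi-\rho)\psi).
\]
At the point $n\rho$ we now use the variable $\zeta=z/n$. In the bases $1,\zeta$ the last identity becomes
\begin{equation}\label{dual}
(n+1)^{-5}B(C(n)\phi,\psi)=(-1)^Jn^{-5}B(\phi,C(-1-n)\psi).
\end{equation}
Hence, if $L(n)$ is invariant, so is $L'(n)=L(-n)^\perp$.

Let $L(n)$ be spanned by $v(n)=v_0(n)+v_1(n)\zeta$, where $v_0,v_1$ are coprime polynomials. Then $L'(n)$ is spanned by a vector $v'(n)$ obtained from $v(-n)$ by a constant invertible matrix. The polynomials $\Delta(n)=\det(v(n),v'(n))$ and $B(v'(n),v'(-n))$ are nonzero constant multiples of the even polynomial $B(v(n),v(-n))$.

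\step{Step 2. One of the lines is the kernel of $\Lambda_{n\rho}$.} Since $B(1,1)\ne0$, the vectors $v(0)$ and $v'(0)$ are not both multiples of $1$. Exchanging $L$ and $L'$ if necessary, assume $v_1(0)\ne0$. In the basis $1,z$, the line $L(n)$ is spanned by $nv_0(n)+v_1(n)z$. At $n=0$ this is a nonzero multiple of $z$, which spans the kernel of $\Lambda_0$. The matrices $C(0),C(1),\dots$ are invertible, so \eqref{trans} gives
\begin{equation}\label{ker}
L(n)=\ker\Lambda_{n\rho}\qquad(n=1,2,\dots).
\end{equation}
These lines are rational, so we may take $v_0,v_1\in\Z[n]$.

\step{Step 3. The two lines are distinct.} We first show that \emph{$W(\eta)$ is a $p$-adic unit if $p$ is prime, $\eta$ is admissible, and $J(\eta)=p-1$.} This is a case of a congruence of Glynn \cite{Gl}. All summands are units, so the assertion is clear if some $R_{ij}(\eta)$ is zero. Otherwise put $\xi=\eta+e_1$. Modulo $p$, the polynomial $q_\xi$ is linear. Interpolate it at the roots of $\lambda_{e_1}(\xi)$ and $\lambda_{f_1}(\xi)$, and apply $\Lambda_\xi$. This yields
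\[
W(\eta)\prod_iR_{i1}(\xi)+W(\eta+e_1-f_1)\prod_jR_{1j}(\xi)\equiv0\pmod p.
\]
Both products are units, so the assertion follows by induction on $R_{21}(\eta)$.

By Dirichlet's theorem there are infinitely many primes $p=nJ+1$. For these, $\Lambda_{n\rho}(1)$ is a unit and $n\equiv-1/J$. If $v_1(-1/J)$ were zero, \eqref{ker} would give $v_0(-1/J)\equiv0$ modulo all of them, contradicting coprimality. So $v(-1/J)$ is not a multiple of $1$.

Next take large primes $p=nJ-1$. The functional $\Lambda_{n\rho}$ is $p$-integral. It is nonzero on $V$ modulo $p$, because the unit $W(n\rho-2e_1)$ is its value on a quadratic polynomial, which may be reduced modulo $q_{n\rho}$. Taking $\psi=1$ and $\psi=z$ in the definition of $I_{n\rho}$, we see that it annihilates $q(\zeta)$ and $n\zeta q(\zeta)-X(\zeta)$. Since $n\equiv1/J$, equation \eqref{divide} gives $\Lambda_{n\rho}(\zeta-\zeta_*)\equiv0$. By \eqref{ker}, the rational number $\det(v(1/J),\zeta-\zeta_*)$ vanishes modulo infinitely many primes. So $v(1/J)$ is a multiple of $\zeta-\zeta_*$.

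It follows that $B(v(1/J),v(-1/J))\ne0$, and hence $L\ne L'$.

\step{Step 4. The two lines are constant.} The vector $v'(0)$ is a multiple of $1$, since otherwise Step~2 would give $L'=L$. Hence $\Delta(0)\ne0$. Suppose that $\Delta(n_0)=0$. As $\Delta$ is even, we may assume $n_0\notin(-\infty,0]$. Then all $C(n_0+k)$, $k\ge0$, are invertible, so $\Delta$ vanishes at all $n_0+k$. This is impossible, and therefore $\Delta$ is a nonzero constant.

Write $C(n)v(n)=\kappa(n)v(n+1)$ and $C(n)v'(n)=\kappa'(n)v'(n+1)$. Suppose that the common degree $d$ of $v$ and $v'$ is positive. Their leading coefficients are then parallel. In the bases $1,\zeta$, the matrix $n^{-J}C(n)$ has an invertible limit, namely multiplication by $\prod_i(x_i+\zeta)^{x_i}(y_i-\zeta)^{y_i}$ modulo $q(\zeta)$. Consequently $\kappa/\kappa'\to1$.

Apply \eqref{dual} to $v(n),v(-1-n)$, and then to $v'(n),v'(-1-n)$. This shows that $\kappa/\kappa'$ is invariant under $n\mapsto-1-n$, and so $\kappa/\kappa'=1+O(n^{-2})$. Taking the change of basis into account, \eqref{trans} gives
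\[
\kappa(n)\kappa'(n)=\frac{(n+1)N((n+1)\rho)}{nN(n\rho)},\qquad
\Lambda_{n\rho}(v'(n))=\kappa'(n)\,\Lambda_{(n+1)\rho}(v'(n+1)).
\]
Thus $nN(n\rho)\Lambda_{n\rho}(v'(n))^2$ tends to a nonzero limit. By \eqref{ker}, $\Lambda_{n\rho}(\phi)=\Lambda_{n\rho}(v')\det(v,\phi)/\Delta$. So for $\phi=1$ or $\phi=\zeta$, the quantity $N(n\rho)\Lambda_{n\rho}(\phi)^2$ has order $n^{2d-1}$.

On the other hand, $W(n\rho-e_1)=n\Lambda_{n\rho}(x_1+\zeta)$, and $N(n\rho)/N(n\rho-e_1)$ has order $n^2$. Hence \eqref{unit}, applied at $n\rho$ and $n\rho-e_1$, shows that both quantities are bounded. This contradiction proves that $d=0$. Therefore
\begin{equation}\label{split}
C(n)\text{ is diagonal in the bases }1,\ \zeta-\zeta_*,\qquad\text{and}\qquad\Lambda_{n\rho}(\zeta-\zeta_*)=0\quad(n\ge1).
\end{equation}

\step{Step 5. The ends of the sum.} Order the coordinates so that $x_1\le x_2\le x_3$ and $y_1\le y_2\le y_3$. Put
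\[
m=\max(R_{31},R_{13}),\qquad r=\#\{i:R_{i1}=m\},\qquad r'=\#\{j:R_{1j}=m\}.
\]
We claim that $r=r'$. By symmetry it suffices to exclude $r>r'$, in which case $m=x_3+y_1$.

Take a large prime $p=nm-1$, and let $t_k$, $-nx_1\le k\le ny_1$, be the summands of $W(n\rho)$. The last two have $p$-adic valuation $-r$, the first two have valuation $-r'$, and the others are units. Since $ny_1-1\equiv-nx_3$, we have $t_{ny_1-1}/t_{ny_1}\equiv-X(y_1)/Y(-x_3)$. Dividing the identity $\sum_k(k/n-\zeta_*)t_k=0$ by $t_{ny_1}$, we get
\[
(y_1-\zeta_*)+(x_3+\zeta_*)\frac{X(y_1)}{Y(-x_3)}\equiv0\pmod p.
\]
By \eqref{between}, the left side is a positive rational number. It does not depend on $p$, which is a contradiction.

\step{Step 6. A simple zero of the determinant.} Suppose that an entry $R=R_{ij}$ divides neither $J$ nor any of the other eight entries. We claim that
\begin{equation}\label{rowcol}
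R_{i1}R_{i2}R_{i3}=R_{1j}R_{2j}R_{3j}.
\end{equation}
At $n=1/R-1$, the matrix $C(n)$ is regular and \eqref{detC} has a simple zero. So $C(n)$ has rank one. By \eqref{split}, its image is spanned by $1$ or by $\zeta-\zeta_*$.

At the target point $\rho/R$, the values $\zeta=y_j$ and $\zeta=-x_i$ correspond to values of $z$ that differ by $1$. It follows that the functional
\[
\phi(\zeta)\longmapsto\phi(y_j)Y(-x_i)-\phi(-x_i)X(y_j)
\]
vanishes on $I_{\rho/R}$. Modulo this space, $C(n)$ is multiplication by a polynomial divisible by $(x_i+\zeta)(y_j-\zeta)$. So the functional vanishes on the image of $C(n)$. By \eqref{between} it is positive on $\zeta-\zeta_*$. It therefore vanishes on $1$, which is \eqref{rowcol}.

By Step~5, $R_{31}=R_{13}$. Adding a real multiple of $\tau$, which changes no $R_{ij}$, we may write $x_1=y_1>0$ and $x_3=y_3$. Suppose that $\rho$ is not special, say $x_2>y_2$. Then $r'=1$, hence $r=1$ and $x_2<x_3$. So $R_{33}>R_{23}$, and $R_{23}$ exceeds the other seven entries. Furthermore,
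\[
R_{33}<2R_{23},\qquad R_{33}<J=R_{11}+R_{23}+R_{32}<3R_{23}.
\]
Thus neither $R_{33}$ nor $R_{23}$ divides another entry, and one of them can divide $J$ only by being equal to $J/2$. So \eqref{rowcol} holds for at least one of the two. For $R_{33}$ it says $R_{32}=R_{23}$, which is false. For $R_{23}$ it says $R_{21}R_{22}=R_{13}R_{33}$, which is false because $R_{21}<R_{13}$ and $R_{22}<R_{33}$. Hence $\rho$ is special.
\end{proof}

\begin{lemma}\label{L13}
If $\rho$ is not special, then for every $\xi_0\in\Z^6$ the sequence $P_n=S(\xi_0+n\rho)$ is not triangular.
\end{lemma}

\begin{proof}
For $\omega\in\Sym^2V$ define $[\omega]_\xi$ by linearity from $[\phi\cdot\psi]_\xi=N(\xi)\Lambda_\xi(\phi)\Lambda_\xi(\psi)$. Put $\mathcal T_r=\Sym^2D_r/\det D_r$. By \eqref{trans}, $[\omega]_\xi=[\mathcal T_r(\xi)\omega]_{\xi+r}$. Suppose that $P_n$ is triangular.

\step{Step 1. The sequence is constant.} We show that $\C(n)\otimes\Sym^2V$ has no proper nonzero subspace invariant under $\mathcal T_\rho(n\rho)$, in the same sense as for lines. This map preserves the discriminant, which is a nondegenerate quadratic form. Passing to an orthogonal complement if necessary, we may assume that the subspace is a line, spanned by $\omega(n)$.

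If the discriminant of $\omega(n)$ is not zero, the finite set of points where it has odd order is invariant under $n\mapsto n+1$, hence empty. So the discriminant is a square, and $\omega$ is a product of two vectors over $\C(n)$. The lines they span are preserved or exchanged by $C(n)$. This gives an invariant line for $2\rho$, contrary to Lemma~\ref{L12}.

The kernel of the map $\omega(n)\mapsto[\omega(n)]_{n\rho}$ is invariant and proper, so the map is injective. Its image $\M_\rho$ is a three-dimensional space of sequences with no proper nonzero shift-stable subspace. Intersect it with the members of a chain containing $P_n$. The dimensions of the intersections grow by at most one at each step, so they are all zero. By \eqref{modM}, $P_{n+1}-P_n\in\M_\rho$. Hence $P_n$ is constant.

\step{Step 2. The roots of $q$ are distinct.} In the notation of Lemma~\ref{L8}, expansion shows that the discriminant of $q$ is $(u_1+u_2-u_3)^2-4u_1u_2$. If it vanished, that lemma would give $0<P_n<1$ with limit $0$ or $1$, contradicting Step~1. So $q$ has distinct roots $\zeta_+$ and $\zeta_-$.

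\step{Step 3. Formal diagonalization.} By \eqref{modM}, we can write $S(\xi+r)-S(\xi)=[\omega_r(\xi)]_\xi$ with $\omega_r\in\mathcal O\otimes\Sym^2V$. We take
\[
\omega_\ell(\xi)=\frac{R_{11}(\xi)+R_{22}(\xi)+1}{J(\xi)+1}\;1\cdot1.
\]
The operators $(\nabla_r\omega)(\xi)=\mathcal T_r(\xi)^{-1}\omega(\xi+r)-\omega(\xi)$ commute with each other. Restrict to the plane $\xi=\xi_0+n\rho+k\ell$. By Lemma~\ref{L9}, the injectivity in Step~1 carries over to each line on which $k$ is a fixed integer. Hence, as rational functions,
\begin{equation}\label{cocycle}
\nabla_\ell\,\omega_\rho=\nabla_\rho\,\omega_\ell,\qquad\text{and}\qquad\omega_\rho=0\ \text{ for }k=0.
\end{equation}

Expand all coefficients in the ring $\mathcal R=\C[k]((1/n))$. In the basis $1,\zeta$, the leading term of $D_\ell/n$ is multiplication by $(x_1+\zeta)(x_2+\zeta)/(y_3-\zeta)$ modulo $q(\zeta)$. It has eigenvectors $\zeta-\zeta_\pm$, with nonzero eigenvalues $\kappa_\pm$. These are distinct. Otherwise $(x_1+\zeta)(x_2+\zeta)-\kappa_+(y_3-\zeta)=q(\zeta)/J$, and $\zeta=y_3$ would give $J=R_{33}$.

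There are thus unique series $\mu_\pm=n\zeta_\pm+O(1)$ in $\mathcal R$ such that $D_\ell(\xi)$ maps $v_\pm=z-\mu_\pm$ to a multiple of $v_\pm(\xi+\ell)$. Indeed, at each order in $1/n$ one has to solve an equation $\kappa_\pm f(k+1)-\kappa_\mp f(k)=f_0(k)$ with $f_0$ a known polynomial, and this has exactly one polynomial solution. The leading term of $D_\rho$ is also a multiplication modulo $q$, and transport by $\rho$ commutes with transport by $\ell$. By uniqueness, $D_\rho$ preserves the same two lines.

Put $\mu=\mu_+-\mu_-$. In the basis $v_+^2/\mu$, $v_+v_-/\mu$, $v_-^2/\mu$, the maps $\mathcal T_r$ for $r=\ell,\rho$ are then diagonal, with entries of the form $\chi_r,1,\chi_r^{-1}$. We have $\chi_\ell=\kappa_+/\kappa_-+O(1/n)$. So on the first and third coordinates, $\nabla_\ell$ is a bijection of $\mathcal R$ preserving the order in $1/n$.

Since $1\cdot1=(v_--v_+)^2/\mu^2$, these two coordinates of $\omega_\ell$ begin with a nonzero constant times $1/n$. Write them as $\nabla_\ell h_+$ and $\nabla_\ell h_-$. Then $h_\pm$ also begin with a nonzero constant times $1/n$. By \eqref{cocycle}, the corresponding coordinates of $\omega_\rho$ are $\nabla_\rho h_\pm$, and they vanish for $k=0$. That is,
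\[
h_\pm(n+1,0)=\chi_\rho(n,0)^{\pm1}h_\pm(n,0).
\]
So $h_+(n,0)h_-(n,0)$ is invariant under $n\mapsto n+1$. This is impossible for a series beginning with a nonzero multiple of $n^{-2}$.
\end{proof}

It remains to decide when the central sum can be evaluated.

\begin{lemma}\label{L14}
Let $\alpha,\beta,\gamma$ be positive integers. If $Q_n=Q(\alpha n,\beta n,\gamma n)$ has a closed form, then $\alpha=\beta=\gamma$.
\end{lemma}

\begin{proof}
Put $\mathbf a=(\alpha,\beta,\gamma)$, $g=\alpha+\beta+\gamma$ and $T_\nu=T(\nu\mathbf a)$. The function $A$ has simple zeros at the negative integers. So $T_\nu$ has double zeros there, while it is finite and nonzero at the other integers. The orders of $T_{\nu+1}/T_\nu$ at the integers add up to $-2$, and hence the sequence $T_n$ is not a rational function.

Hypergeometric terms, no two of which have a rational quotient, are linearly independent over $\C(n)$ \cite[Section~5.6]{PWZ}. Since $Q_{n+1}-Q_n\in\Q(n)T_n$, the closed form must be
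\[
Q_n=c+f(n)T_n,\qquad c\in\C,\quad f\in\C(n).
\]
We compute $c$ in two ways.

\step{Step 1. Continuation to negative $n$.} Fix a large integer $m$, and a path from $-m\mathbf a$ to $m\mathbf a$ made of the three steps in Lemma~\ref{L11} and their opposites. Translate it by $\nu\mathbf a$. The signed sum of the increments \eqref{incr} along the translated path equals $f(\nu+m)T_{\nu+m}-f(\nu-m)T_{\nu-m}$. This holds for large integers $\nu$, and hence identically, since both sides are rational multiples of $T_\nu$. As $\nu\to0$, the sum therefore tends to $Q_m-c$.

We choose the path as follows. Go by steps $(-1,-1,1)$ to $(-m(\alpha+\gamma),-m(\beta+\gamma),0)$, and then by steps $(1,0,0)$ and $(0,1,0)$ to $(-1,-1,0)$. Along this part $U=O(\nu)$ and no denominator in \eqref{incr} tends to zero, so it contributes nothing in the limit. Next go to $(-1,0,0)$ and then to the origin. Since $A(-1+t)\sim-2t$ and $A(-2+t)\sim-\frac43t$, these two steps contribute $-\alpha\beta/(g(\beta+\gamma))$ and $-\alpha\beta/(g(\alpha+\gamma))$. Finally go to $m\mathbf a$ inside the nonnegative octant, which contributes $Q_m$. Thus
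\begin{equation}\label{cval}
c=\Bigl(1+\frac\gamma g\Bigr)\frac{\alpha\beta}{(\alpha+\gamma)(\beta+\gamma)}.
\end{equation}
In particular $c$ is rational. So $f$ takes rational values at large integers, and $f\in\Q(n)$.

\step{Step 2. The limit $n\to\infty$.} By Lemma~\ref{L8}, $Q_n\to\theta/\pi$, where
\[
\sin^2\frac\theta2=\frac{\alpha\beta}{(\alpha+\gamma)(\beta+\gamma)},\qquad0<\theta<\pi.
\]
By Stirling's formula, $\pi nT_n\to\sqrt{g/(\alpha\beta\gamma)}$. Hence $\theta-\pi c=\lim\pi f(n)T_n$ is algebraic. But $e^{i(\theta-\pi c)}$ is algebraic too, so $\theta=\pi c$ by the Hermite--Lindemann theorem.

Now $2\cos\theta$ is both rational and an algebraic integer, so $c\in\{\frac13,\frac12,\frac23\}$. By \eqref{cval}, $c=(1+\gamma/g)\sin^2(\pi c/2)$. The three values of $c$ give $\gamma/g=\frac13$, $0$ and $-\frac19$, and only the first is possible. In that case $\alpha+\beta=2\gamma$ and $4\alpha\beta=(\alpha+\gamma)(\beta+\gamma)$. Hence $\alpha\beta=\gamma^2$, and $\alpha=\beta=\gamma$.
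\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} S. A. Abramov and M. Petkov\v sek, \emph{D'Alembertian solutions of linear differential and difference equations}, Proc. ISSAC '94, ACM, 1994, 169--174.

\bibitem{BKMM} J. Baik, T. Kriecherbauer, K. T.-R. McLaughlin and P. D. Miller, \emph{Discrete Orthogonal Polynomials}, Ann. of Math. Studies 164, Princeton University Press, 2007.

\bibitem{BG} A. Borodin and V. Gorin, \emph{Shuffling algorithm for boxed plane partitions}, Adv. Math. 220 (2009), 1739--1770.

\bibitem{CK} M. Ciucu and C. Krattenthaler, \emph{The number of centered lozenge tilings of a symmetric hexagon}, J. Combin. Theory Ser. A 86 (1999), 103--126.

\bibitem{DT} G. David and C. Tomei, \emph{The problem of the calissons}, Amer. Math. Monthly 96 (1989), 429--431.

\bibitem{EI} A. Ebisu and K. Iwasaki, \emph{Three-term relations for ${}_3F_2(1)$}, arXiv:1604.00480.

\bibitem{Fi} I. Fischer, \emph{Enumeration of rhombus tilings of a hexagon which contain a fixed rhombus in the centre}, J. Combin. Theory Ser. A 96 (2001), 31--88.

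\bibitem{FK} M. Fulmek and C. Krattenthaler, \emph{The number of rhombus tilings of a symmetric hexagon which contain a fixed rhombus on the symmetry axis, I}, Ann. Comb. 2 (1998), 19--41.

\bibitem{Gi} T. Gilmore, \emph{Inverting the Kasteleyn matrix for holey hexagons}, arXiv:1701.07092.

\bibitem{Gl} D. G. Glynn, \emph{The conjectures of Alon--Tarsi and Rota in dimension prime minus one}, SIAM J. Discrete Math. 24 (2010), 394--399.

\bibitem{HG} H. Helfgott and I. M. Gessel, \emph{Enumeration of tilings of diamonds and hexagons with defects}, Electron. J. Combin. 6 (1999), R16.

\bibitem{IK} K. Iwasaki and M. Kusakabe, \emph{Arithmetic constraints on hypergeometric identities}, arXiv:2603.14981.

\bibitem{Jo} K. Johansson, \emph{Non-intersecting paths, random tilings and random matrices}, Probab. Theory Related Fields 123 (2002), 225--280.

\bibitem{Jo2} K. Johansson, \emph{Non-intersecting, simple, symmetric random walks and the extended Hahn kernel}, Ann. Inst. Fourier 55 (2005), 2129--2145.

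\bibitem{Ke} R. Kenyon, \emph{Local statistics of lattice dimers}, Ann. Inst. H. Poincar\'e Probab. Statist. 33 (1997), 591--618.

\bibitem{Kr} C. Krattenthaler, \emph{A (conjectural) $1/3$-phenomenon for the number of rhombus tilings of a hexagon which contain a fixed rhombus}, arXiv:math/0101009.

\bibitem{Ku} G. Kuperberg, \emph{Symmetries of plane partitions and the permanent-determinant method}, J. Combin. Theory Ser. A 68 (1994), 115--151.

\bibitem{Mac} P. A. MacMahon, \emph{Combinatory Analysis}, vol. 2, Cambridge University Press, 1916.

\bibitem{PWZ} M. Petkov\v sek, H. S. Wilf and D. Zeilberger, \emph{$A=B$}, A K Peters, 1996.

\bibitem{Pe} L. Petrov, \emph{Asymptotics of random lozenge tilings via Gelfand--Tsetlin schemes}, Probab. Theory Related Fields 160 (2014), 429--487.

\bibitem{Ra} G. Racah, \emph{Theory of complex spectra, II}, Phys. Rev. 62 (1942), 438--462.

\bibitem{Re} T. Regge, \emph{Symmetry properties of Clebsch--Gordan's coefficients}, Nuovo Cimento 10 (1958), 544--545.

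\bibitem{Sch} M. Sch\"onfelder, \emph{The $1/3$-phenomenon of placement probabilities of tilings in the semiregular hexagon}, arXiv:2607.10449.

\end{thebibliography}

\end{document}
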